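\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\head}[1]{\medskip\noindent{\bf\sf #1 :~}}
\newcommand{\qedd}{\hfill$\square$\par\medskip}
\begin{document}
\title{Coulomb gas equilibrium and orthogonal polynomials: a converse to the theorem of Stieltjes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask for which potentials $V$ the zeros of orthogonal polynomials are equilibrium configurations of the one-dimensional Coulomb gas. For every $C^3$ potential that confines at least linearly, in particular for every convex one, we prove that only the Hermite, Laguerre and Jacobi cases of Stieltjes occur. The orthogonality measure is arbitrary, and equilibrium is required only for infinitely many pairs of consecutive degrees. For weights $\exp(-\beta V)$ with a determinate moment problem, under a one-sided growth condition, the solutions are the Gaussian weight at $\beta=2$ and one Gegenbauer weight for each $\beta<2$. We also construct, for every $\beta>0$, a smooth potential growing like $\log^2x$ for which equilibrium holds in every degree.
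\end{abstract}
\maketitle

The spectrum of a complicated quantum system is best described statistically, and random matrix theory offers two ways of doing so \cite{mehta}. One regards the levels as charges in a gas with logarithmic repulsion \cite{dyson}. The other expresses their correlations through orthogonal polynomials. For the classical ensembles the two descriptions meet exactly: when the gas freezes, the charges sit at the zeros of orthogonal polynomials. In this Letter we prove that, unless the confinement is weak, this property singles out the classical ensembles.

Both strong and weak confinement are used in physics. Gaussian ensembles model nuclei and chaotic systems, while potentials growing like $\log^2x$ were introduced for disordered conductors \cite{muttalib}. On the line, the level statistics change character at linear growth of the potential \cite{canali,claeys}. The distinction between the two regimes will also govern our results.

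The joint density of $N$ levels in an interval $I$ is proportional to $e^{-\beta W}$, where
\begin{equation}
W=\sum_jV(x_j)-\sum_{i<j}\log|x_i-x_j| .
\end{equation}
The levels are in equilibrium when
\begin{equation}\label{eq}
\sum_{i\ne j}\frac1{x_j-x_i}=V'(x_j),\qquad j=1,\dots,N .
\end{equation}
Stieltjes \cite{stieltjes,szego} found that the zeros of the Hermite, Laguerre and Jacobi polynomials of every degree solve (\ref{eq}). In modern form the potentials are, with $A,B>0$,
\begin{equation}\label{list}
\tfrac12x^2\ \text{ on }\R,\qquad \tfrac12x-A\log x\ \text{ on }(0,\infty),\qquad -A\log(1-x)-B\log(1+x)\ \text{ on }(-1,1).
\end{equation}

Whether other families admit such a model is a long-standing question \cite{marcellan}. The positive answers let something vary with the degree. Ismail \cite{ismail} treats general weights with a potential that depends on $N$. Bertola, Chavez-Heredia and Grava \cite{bertola} treat rational $V'$ with an orthogonality that depends on $N$. The classification results that we know assume algebraic structure. Bochner's theorem \cite{bochner}, whose electrostatic form is in \cite{steinerberger}, and its recent extension to all orders by Castillo and Shapiro \cite{castillo}, start from a fixed differential operator with polynomial coefficients. Bourget and McMillen \cite{bourget} exclude orthogonality for the field of three fixed charges, which has a pole inside the interval.

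For transcendental $V$ the closest work is that of Jain and Ahmed \cite{jain}. Their theorem states that the zeros of the polynomials with weight $e^{-\beta V}$ cannot then solve (\ref{eq}). The argument is that $p_N''/2p_N'$ is rational while $V'$ is not. However, (\ref{eq}) equates these functions at only $N$ points, and we shall see that the statement has exceptions. Our purpose is to prove a full converse to the theorem of Stieltjes, with no algebraic or analytic assumption on $V$ and no assumed link between $V$ and the measure: {\it either the potential is one of (\ref{list}), or the number of zeros in each bounded set stays bounded as $N\to\infty$.} The second alternative is impossible under linear confinement, and it does occur at $\log^2x$ growth. We derive the necessary estimates first, and then state the results as Theorems 1--3.

Let $I=(a,b)$ be an open interval, bounded or not, let $V\in C^3(I)$, and put $F=V'$. Let $\sigma(x)$ be the product of those of the factors $x-a$ and $b-x$ that are finite, so that $\sigma=1$ on $\R$. Put $G=2\sigma F$. Our growth condition is one-sided: for some $C,m\ge0$,
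\begin{equation}\label{H}
G(x)\ge-C(1+|x|)^m\ \text{ near } b,\qquad G(x)\le C(1+|x|)^m\ \text{ near } a .
\end{equation}
It holds if $V$ is convex, if $V$ increases towards both ends, or if $I=\R$ and $V'$ is polynomially bounded. It permits any number of wells and arbitrarily fast growth. We call $V$ {\it linearly confining} if $\liminf\sgn(x)F(x)>0$ at each infinite end of $I$. On a bounded interval this is no restriction.

Let $\mu$ be a probability measure on $\R$ with finite moments and infinite support. Let $p_N$ be its orthonormal polynomials, with zeros $x_1<\dots<x_N$. We call $N$ an {\it equilibrium degree} if these zeros lie in $I$ and satisfy (\ref{eq}). We use three standard facts \cite[Secs.~3.2--3.4]{szego}.
\begin{itemize}
\item The zeros of $p_N$ and $p_{N-1}$ interlace, and between two zeros of $p_n$ there is a zero of $p_N$ for every $N>n$.
\item $K_N:=\sum_{n<N}p_n^2=\alpha_N(p_N'p_{N-1}-p_Np_{N-1}')$ with a constant $\alpha_N>0$.
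\item The Gauss measure $\mu_N=\sum_j\delta_{x_j}/K_N(x_j)$ has the moments of $\mu$ up to order $2N-1$.
\end{itemize}
Square brackets denote divided differences, and $\rho(\varphi)=\int\varphi\,d\rho$. Constants do not depend on $N$. Estimates and limits in $x$ or $z$ are uniform on compact sets, and we pass to subsequences freely. In the upper half-plane, $\sqrt\sigma$ is the branch that is positive on $I$.

At an equilibrium degree, (\ref{eq}) gives the zero-temperature loop equation
\begin{equation}\label{loop}
\Lambda_N(g):=\sum_{i\ne j}g[x_i,x_j]=2\sum_jF(x_j)g(x_j)
\end{equation}
for every function $g$. The choice $g(y)=1/(x-y)$ gives $p_N''/p_N=2\sum_jF(x_j)/(x-x_j)$. Hence $\psi_N=e^{-V}p_N$ satisfies
\begin{equation}\label{ode}
\psi_N''+Q_N\psi_N=0,\qquad Q_N(x)=F'(x)-F(x)^2+2\sum_jF[x,x_j].
\end{equation}

The size of the system will be measured by $s_N$, where
\[
\rho_N=\sum_j\delta_{x_j},\qquad S_N(z)=\sum_j\frac1{x_j-z},\qquad s_N=|S_N(i)|\ge\sum_j\frac1{1+x_j^2}.
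\]
Let $\mathcal D$ be the class of smooth functions on the circle $\R\cup\{\infty\}$ that vanish at $\infty$. Each $\varphi\in\mathcal D$ has the form $c/(y-i)+O((1+y^2)^{-1})$. So for every finite positive measure $\rho$,
\begin{equation}\label{bd1}
|\rho(\varphi)|\le C_\varphi\Big|\int\frac{d\rho(y)}{y-i}\Big|,
\end{equation}
and the same holds for continuous $\varphi$ of compact support. Let $g\in\mathcal D$ and $\zeta(y)=1/(y-i)$. Then
\[
g[y,y']=-\zeta(y)\zeta(y')\,\frac{g(y)-g(y')}{\zeta(y)-\zeta(y')}
\]
is smooth on the torus and vanishes when either variable is $\infty$. Also $g'\in\mathcal D$. Applying (\ref{bd1}) in each variable gives
\begin{equation}\label{bd2}
|\Lambda_N(g)|\le C_g(1+s_N)^2 ,
\end{equation}
where $C_g$ is bounded by a multiple of a fixed $C^k$ norm of $g$ on the circle.

\head{Lemma 1} If $V$ is linearly confining, then $s_N\to\infty$ along any infinite sequence of equilibrium degrees.

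\head{Proof} Suppose that $s_N$ is bounded along such a sequence. Choose $L,c>0$ with $\sgn(y)F(y)\ge c$ for all $y\in I$ with $|y|\ge L$. Take $\chi_0\in C_c^\infty(\R)$ with $0\le\chi_0\le1$ and $\chi_0=1$ on $[-L,L]$. Applying (\ref{loop}) and (\ref{bd2}) to $(1-\chi_0(y))/y$, and (\ref{bd1}) to $\chi_0$, we get
\begin{equation}\label{harm}
\sum_j(1+|x_j|)^{-1}\le C .
\end{equation}
For $T\ge1$ put $g_T(y)=y/(y^2+T^2)$ and $n(T)=\sum_jT^2/(x_j^2+T^2)$. Since
\[
g_T[y,y']=\frac{T^2-yy'}{(y^2+T^2)(y'^2+T^2)},
\]
we have $\Lambda_N(g_T)\le(n^2+n)/T^2$. By (\ref{bd2}), $\Lambda_N(\chi_0g_T)=O(T^{-2})$. Therefore (\ref{loop}) gives
\[
n'(T)\le\sum_j|g_T(x_j)|\le\frac C{T^2}+\frac1{2c}\Lambda_N\big((1-\chi_0)g_T\big)\le C\,\frac{(n(T)+1)^2}{T^2}.
\]
As $n(\infty)=N$, integration yields $1/(n(T)+1)\le C/T+1/(N+1)$. Thus $n(T)+1\ge T/(C+1)$ for $1\le T\le N$, and $\int_1^Nn(T)T^{-2}dT\to\infty$. But this integral is bounded by a constant times the sum in (\ref{harm}). \qedd

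The next lemma is a version of a standard argument for reflectionless Herglotz functions \cite{craig}. By (\ref{bd1}), Stieltjes transforms of positive measures on $\bar I$ that are bounded at $z=i$ form a normal family on $\C\setminus\bar I$.

\head{Lemma 2} Let $f$ be a limit of such transforms, with $f(i)\ne0$. Suppose that $\Rea f(z)\to0$ as $z$ approaches any point of $I$ from above. Then $f=i\kappa/\sqrt\sigma$ in the upper half-plane, with $\kappa>0$.

\head{Proof} By Schwarz reflection, $\Ima f$ extends evenly to a nonnegative harmonic function on $(\C\setminus\R)\cup I$. It is not identically zero, so it is positive. Hence $\arg f=\pi/2$ on $I$. On $(-\infty,a)$ the function $f$ is analytic, nonnegative and nondecreasing, so it is positive. Likewise it is negative on $(b,\infty)$. The bounded harmonic functions $\arg f$ and $\arg(i/\sqrt\sigma)$ thus have the same boundary values off at most two points, and so they coincide. \qedd

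We now determine $Q_N$ to leading order. The useful point is that (\ref{loop}) eliminates the values of $F$ at distant zeros. Fix an open interval $J$ with compact closure in $I$. Take $\chi\in C_c^\infty(I)$ with $0\le\chi\le1$ and $\chi=1$ on $J$, and put $\Omega=(\C\setminus\R)\cup J$. For $z\in\Omega$ define
\[
g_z(y)=\frac{1-\chi(y)}{y-z}\in\mathcal D,\qquad U_N(z)=\Lambda_N(g_z).
\]
The function $U_N$ is holomorphic in $\Omega$ and real on $J$. Applying (\ref{loop}) to $g_x$ and to $\chi(y)/(y-z)$, respectively, gives
\begin{align}
Q_N(x)&=U_N(x)+F'(x)-F(x)^2+\rho_N\big(2\chi F[x,\cdot]-2F(x)g_x\big), && x\in J,\label{QU}\\
U_N(z)&=-S_N(z)^2+\rho_N\Big(\frac1{(\cdot-z)^2}-\frac{2\chi F}{\cdot-z}\Big), && z\notin\R.\label{US}
\end{align}
The test functions on the right belong to $\mathcal D+C^1_c(\R)$.

\head{Lemma 3} Let $s_N\to\infty$ along a sequence of equilibrium degrees. Then $S_N/s_N\to i\kappa/\sqrt\sigma$ in the upper half-plane, and $Q_N/s_N^2\to\kappa^2/\sigma$ in $C^1_{\rm loc}(I)$, for some $\kappa>0$.

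\head{Proof} Let $S=\lim S_N/s_N$, so that $|S(i)|=1$. By (\ref{bd2}), $U_N/s_N^2$ is locally bounded in $\Omega$. By (\ref{US}) and (\ref{bd1}), it converges to $-S^2$ off the real axis. As $J$ is arbitrary, $U=-S^2$ extends holomorphically across $I$, with real values. The last term of (\ref{QU}) and its $x$-derivative are $O(s_N)$. Hence $Q_N/s_N^2\to U$ in $C^1_{\rm loc}(I)$.

We claim that $U\ge0$ on $I$. Otherwise let $(c,d)$ be a component of $\{x\in I:U(x)<0\}$. On it $S$ has real, nonzero boundary values, and these are nondecreasing because $\Ima S\ge0$ above the axis. After reflecting $x\to-x$ if necessary, $S>0$ on $(c,d)$. Then $U$ cannot tend to zero at $d$, so $d=b$.

On a compact subinterval of $(c,b)$ we have $Q_N<0$ for large $N$, so by (\ref{ode}) $p_N$ has at most one zero there. If some $p_n$ had three zeros in $(c,b)$, every later $p_N$ would have two in a fixed compact subinterval. So no $p_n$ has more than two zeros in $(c,b)$. In particular $c>a$, and all but two terms of $S_N(z)$ have negative real part when $\Rea z>c$. Thus $\Rea S\le0$ there, which is a contradiction.

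Hence $S^2$ has nonpositive boundary values on $I$, and Lemma 2 applies. \qedd

In the setting of Lemma 3, write $Q=Q_N$ and introduce Pr\"ufer variables on compact subintervals of $I$:
\begin{equation}\label{pr}
\psi_N=rQ^{-1/4}\sin\theta,\quad \psi_N'=rQ^{1/4}\cos\theta,\qquad
\theta'=\sqrt Q+\frac{Q'}{4Q}\sin2\theta,\quad(\log r)'=-\frac{Q'}{4Q}\cos2\theta .
\end{equation}
Here $\theta'/s_N\to\kappa/\sqrt\sigma$, and $Q'/Q$ converges. So the zeros become dense in $I$, with spacing $(1+o(1))\pi/\sqrt Q$. Also $\sin^2\theta\to\frac12$ and $\cos2\theta\to0$ weakly. Consequently $r(x)/r(x_0)\to1$ for fixed $x_0\in I$.

Nothing is yet known about the regularity of $\mu$. It follows from a comparison of two consecutive degrees.

\head{Lemma 4} Let $s_N\to\infty$ along a sequence for which $N$ and $N-1$ are both equilibrium degrees. Then some measure on $\bar I$ with the same moments as $\mu$ has a positive, locally Lipschitz density on $I$.

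\head{Proof} Let $\xi$ be the indicator of the set $\{p_Np_{N-1}<0\}$, and put
\[
M_N=\int\frac{\xi(t)\,dt}{1+t^2},\qquad H_N(z)=\int\Big(\frac1{t-z}-\frac t{1+t^2}\Big)\xi(t)\,dt .
\]
Reflection exchanges $\xi$ and $1-\xi$, so we may assume that $M_N\to M\le\pi/2$. Since $H_N(i)=iM_N$, we may also assume that $H_N/M_N\to H$, with $H(i)=i$.

By interlacing, $(\rho_N-\rho_{N-1})(\varphi)=\int\varphi'\xi\,dt$ for $\varphi\in\mathcal D+C_c^1(\R)$. This is $O(M_N)$. In particular $S_N-S_{N-1}=-H_N'$. Using this bound in one variable of $g_z[y,y']$, and (\ref{bd1}) in the other, we get $U_N-U_{N-1}=O(s_NM_N)$ in $\Omega$. Now (\ref{QU}) and (\ref{US}) give
\begin{equation}\label{D}
D:=Q_N-Q_{N-1}=O(s_NM_N)\ \text{ on }I,\qquad \frac{U_N-U_{N-1}}{s_NM_N}\to\frac{2i\kappa}{\sqrt\sigma}\,H'\ \text{ for }\Ima z>0 .
\end{equation}
The last limit extends holomorphically across $I$, with real values. So $H$ extends too, and $\Rea H$ is constant on $I$. As in Lemma 2, $\Ima H$ and $\pi-M\Ima H$ extend evenly across $I$ as nonnegative harmonic functions. Both are positive at $i$. Hence the analytic function $\eta=\Ima H$ on $I$ satisfies
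\begin{equation}\label{eta}
\eta>0,\qquad M\eta<\pi,\qquad \xi\,dt/M_N\to\eta\,dt/\pi\ \text{ vaguely on }I .
\end{equation}

Define $\tilde r,\tilde\theta$ from $\psi_{N-1}$ as in (\ref{pr}), but still with $Q=Q_N$. Their equations contain one extra term each:
\[
\tilde\theta'=\sqrt Q+\frac{Q'}{4Q}\sin2\tilde\theta-\frac D{\sqrt Q}\sin^2\tilde\theta,\qquad
(\log\tilde r)'=-\frac{Q'}{4Q}\cos2\tilde\theta+\frac D{\sqrt Q}\sin\tilde\theta\cos\tilde\theta .
\]
With $\delta=\tilde\theta-\theta$ we have
\begin{equation}\label{K}
K_N=\alpha_Ne^{2V}r\tilde r\sin\delta ,
\end{equation}
so we may take $0<\delta<\pi$. By (\ref{D}), $(\log\tilde r)'=O(1)$ and $|\delta'|\le C(M_N+\delta)$. Thus $M_N+\delta$ varies by a bounded factor on a compact interval, and by a factor $1+o(1)$ between consecutive zeros of $p_N$.

Now $\xi=1$ exactly when $\theta$ lies in $(\pi-\delta,\pi)$ modulo $\pi$. Summing over the periods of $\theta$ in a compact interval gives
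\[
\int\xi=\frac1\pi\int\delta+o\big(\sup(M_N+\delta)\big).
\]
The left side is $O(M_N)$, so $\delta=O(M_N)$. Then $\delta/M_N$ is uniformly Lipschitz, and by (\ref{eta}) it converges to $\eta$. Hence $\sin\delta/M_N$ converges to the positive function $\sin(M\eta)/M$, read as $\eta$ if $M=0$.

By (\ref{K}), a suitable constant multiple of $K_N$ therefore converges on $I$ to a positive, locally Lipschitz function $k$. In view of the spacing of the zeros, a constant multiple of $\mu_N$ converges vaguely on $I$ to $dx/(k\sqrt\sigma)$. Let $\hat\mu$ be a weak limit of $\mu_N$. It is carried by $\bar I$ and has the moments of $\mu$. Its support is therefore infinite, so $\hat\mu(I)>0$. Hence its restriction to $I$ is a positive multiple of $dx/(k\sqrt\sigma)$. \qedd

The next two lemmas identify first the density and then the potential. In both, $s_N\to\infty$ along a sequence of equilibrium degrees, and $\mu$ is carried by $\bar I$, with a positive, locally Lipschitz density $w$ on $I$. Atoms at the ends are allowed. Put
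\[
d\nu_N=p_N^2\,d\mu,\qquad \Gamma_N(z)=\int\frac{d\nu_N(y)}{y-z},\qquad\varepsilon_N=|\Gamma_N(i)| .
\]
Orthogonality gives $\Gamma_N(x_j)=0$ at each zero.

\head{Lemma 5} The density is $w=\text{const}\cdot e^{-2V}/\sigma$.

\head{Proof} On $I$ we have $d\nu_N/\varepsilon_N=f_N\sin^2\theta\,dy$, where $f_N=e^{2V}wr^2Q^{-1/2}/\varepsilon_N$. The functions $\log f_N$ are uniformly Lipschitz on compact sets. By (\ref{bd1}), $\nu_N/\varepsilon_N$ has locally bounded mass, so $f_N$ is locally bounded. Hence
\[
f_N\to2\omega,\qquad \nu_N/\varepsilon_N\to\omega\,dy\ \text{ vaguely on }I,\qquad\omega=c\,e^{2V}w\sqrt\sigma,\quad c\ge0 .
\]
Also by (\ref{bd1}), $B_N(z)=\nu_N(g_z)/\varepsilon_N$ converges in $\Omega$ to a holomorphic function $B$, real on $J$. So in the upper half-plane
\[
\Gamma:=\lim\Gamma_N/\varepsilon_N=B+\int\frac{\chi\omega\,dy}{y-z},\qquad|\Gamma(i)|=1 .
\]

Given $x\in J$, choose zeros $x_*$ of $p_N$ that tend to $x$. Put $u(y)=\theta(y)-\theta(x_*)$, so that $\sin^2\theta=\sin^2u$. Since $|\sin2u|\le Cs_N|y-x_*|$, (\ref{pr}) gives $u'(y)=\sqrt{Q(x_*)}\,(1+O(|y-x_*|))$. Hence $u'/u=1/(y-x_*)+O(1)$ near $x_*$. For small $t>0$, uniformly in $N$,
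\[
\int_{|y-x_*|<t}\frac{f_N\sin^2\theta}{y-x_*}\,dy=f_N(x_*)\int_{u(x_*-t)}^{u(x_*+t)}\frac{\sin^2u}u\,du+O(t)=O(t).
\]
The last step holds because the integrand is odd and the moduli of the two limits have ratio $1+O(t)$. In the identity $\Gamma_N(x_*)=0$ we let first $N\to\infty$ and then $t\to0$. This gives
\begin{equation}\label{refl}
B(x)+{\rm p.v.}\!\int\frac{\chi\omega\,dy}{y-x}=0,\qquad x\in J .
\end{equation}
As $\omega$ is locally Lipschitz, the Plemelj formula shows that $\Gamma$ has the continuous boundary values $i\pi\omega$ on $I$. By Lemma 2, $\omega$ is a positive multiple of $1/\sqrt\sigma$. This proves the claim. \qedd

\head{Lemma 6} If (\ref{H}) also holds, then $G$ is affine and $\mu$ has no atoms.

\head{Proof} {\it A mean value identity.} Set $G=0$ at finite ends of $I$. Fix a zero $x_j$ and put $\ell(y)=p_N(y)/(y-x_j)$. By (\ref{eq}), $\ell'(x_j)=F(x_j)\ell(x_j)$. The polynomial $\sigma(\ell^2)'$ has degree at most $2N-1$, so Gauss quadrature gives
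\[
\int\sigma(\ell^2)'\,d\mu=G(x_j)\int\ell^2\,d\mu .
\]
On the left, $\sigma$ removes any atoms. We integrate by parts, using $(\sigma w)'=-Gw$ from Lemma 5. Since $\mu$ has finite moments, the boundary term $\sigma w\ell^2$ tends to zero along some sequence approaching each end. By (\ref{H}), one of the positive and negative parts of $G\ell^2w$ is integrable near each end. The integration by parts then shows that the other is too, and that the left side equals $\int G\ell^2d\mu$. Combining this with $\Gamma_N(x_j)=0$, we obtain
\begin{equation}\label{mv}
\Phi_N(x_j)=0\quad(j=1,\dots,N),\qquad\text{where }\ \Phi_N(x)=\int G[x,x,y]\,d\nu_N(y).
\end{equation}
For $I=\R$, $\Phi_N$ is proportional to the derivative of Ismail's function $A_N$ \cite{ismail}.

{\it A bound on the far field.} Put $\gamma_N=G\nu_N/\varepsilon_N$. On $J$ write $\Phi_N/\varepsilon_N=T_N+Y_N$, where
\[
T_N(z)=\int\frac{(1-\chi)\,d\gamma_N}{(y-z)^2},\qquad
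Y_N(x)=\frac1{\varepsilon_N}\int\chi\,G[x,x,y]\,d\nu_N-\big(GB_N\big)'(x).
\]
Since $G\in C^2$, the $Y_N$ converge on $J$. By (\ref{refl}) their limit is
\begin{equation}\label{Y}
Y(x)=\frac d{dx}\Big(\int\chi\,G[x,y]\,\omega\,dy-G(x)B(x)\Big)=\frac d{dx}\,{\rm p.v.}\!\int\frac{\chi G\omega\,dy}{y-x}.
\end{equation}
Let $k\ge m$ be odd. Choose zeros $z_0,\dots,z_k$ of $p_N$ that tend to distinct points of $J$. By (\ref{mv}), the values $T_N(z_l)$ are bounded. Hence so is
\[
T_N[z_0,\dots,z_k]=\int(1-\chi)\prod_l\frac1{y-z_l}\sum_l\frac1{y-z_l}\;d\gamma_N(y).
\]
Outside $J$ the kernel has size comparable to $(1+|y|)^{-k-2}$. It is positive to the right of $J$ and negative to the left. By (\ref{H}), the negative contribution to the integral is at most $C\varepsilon_N^{-1}\int(1+y^2)^{-1}d\nu_N\le C$. So the positive contribution is bounded as well, and
\begin{equation}\label{far}
\int(1+|y|)^{-k-2}\,d|\gamma_N|\le C .
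\end{equation}

{\it The function $G$ is a polynomial.} Let $\gamma$ be a vague limit of $\gamma_N$ on $\R$. It obeys (\ref{far}), is carried by $\bar I$, and equals $G\omega\,dy$ on $I$. By (\ref{far}), $T_N[z_1,\dots,z_k,z]$ is locally bounded in $\Omega$. Newton's interpolation formula then shows that $T_N$ is locally bounded too. Its limit $T$ satisfies
\[
T=-Y\ \text{ on }J,\qquad T^{(k+1)}(z)=(k+2)!\int\frac{(1-\chi)\,d\gamma}{(y-z)^{k+3}}.
\]
The first relation follows from (\ref{mv}) and the density of the zeros. The second follows from (\ref{far}), since the kernel has one extra power of decay. With $2n=k+1$, define
\[
\mathcal C(z)=(1+z^2)^n\int\frac{d\gamma(y)}{(1+y^2)^n(y-z)} .
\]
Its kernel differs from $1/(y-z)$ by a polynomial in $z$ of degree $k$. So $\mathcal C(z)=\int\chi\,d\gamma/(y-z)+X(z)$, where $X$ is holomorphic in $\Omega$, real on $J$, and $X^{(k+2)}=T^{(k+1)}$. By (\ref{Y}), the derivative of $\Rea\mathcal C(x+i0)$ on $J$ is $X'-T$, which is a polynomial. As $J$ is arbitrary, $\Rea\mathcal C(x+i0)$ equals a real polynomial $P$ of degree at most $k+1$ on all of $I$.

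Consider $E=-i\sqrt\sigma\,(\mathcal C-P)$ in the upper half-plane. Its boundary values are real outside $\bar I$. On $I$ they are $\pi\sqrt\sigma\,\omega G$, a nonzero multiple of $G$. By reflection, $E$ is holomorphic in $\C$ except possibly at the finite ends, and
\[
|E(z)|\le C|\sigma(z)|^{1/2}(1+|z|)^{k+2}/|\Ima z| .
\]
For real $c$ we have $|(z-c)^2-d^2|=2d|\Ima z|$ on the circle $|z-c|=d$. Apply the maximum principle to $E(z)((z-c)^2-d^2)$ on these discs, taking $d=|c-e|/2$ for $c$ near a finite end $e$, and $d=|c|/2$ for large $c$. This gives $E=O(|z-e|^{-1/2})$ near $e$, and polynomial growth at infinity. So $E$ is a polynomial, and $G$ agrees on $I$ with a polynomial $\hat G$.

{\it The degree is at most one.} We can now write
\[
\Phi_N(x)=\int\hat G[x,x,y]\,d\nu_N(y)-\sum_e\frac{\hat G(e)\,p_N(e)^2\mu(\{e\})}{(x-e)^2},
\]
where $e$ runs over the finite ends. This is a rational function of bounded degree with $N$ zeros, so it vanishes identically for large $N$. If $\deg\hat G\ge2$, the first term is a polynomial of exact degree $\deg\hat G-2$, because $\nu_N$ has mass one. Hence $\hat G$ is affine, and $\hat G(e)\mu(\{e\})=0$. If $\hat G(e)=0$, then $F$ is bounded near $e$, and $e^{-2V}/\sigma$ is not integrable. So $\mu(\{e\})=0$. \qedd

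We are now ready for the main result. Potentials are identified up to an additive constant and an affine change of variable.

\head{Theorem 1} Let $V\in C^3(I)$ satisfy (\ref{H}), and let $\mu$ be any probability measure with finite moments and infinite support. Suppose that, for infinitely many $N$, both $N$ and $N-1$ are equilibrium degrees. Then one of the following holds.
\begin{enumerate}
\item[(i)] $V$ is one of the potentials (\ref{list}), and $\mu$ is the Hermite, Laguerre or Jacobi measure proportional to $e^{-2V}dx/\sigma$.
\item[(ii)] $I$ is unbounded, and $\sum_j(1+x_j^2)^{-1}$ is bounded over all $N$.
\end{enumerate}
If $V$ is linearly confining, then (i) holds. In particular, (i) holds for every convex $V\in C^3(I)$, with no condition on its growth.

\head{Proof} Suppose first that $s_N$ is unbounded along the given degrees. Replace $\mu$ by the measure of Lemma 4, which has the same orthogonal polynomials. By Lemmas 5 and 6, this measure is proportional to $e^{-2V}dx/\sigma$ on $I$, and $2\sigma V'$ is affine. Finiteness of the moments leaves only the potentials (\ref{list}). The classical moment problems are determinate, so the original $\mu$ is the same measure.

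If $s_N$ is bounded along the given degrees, then $I$ is unbounded, and the sum in (ii) is bounded along them. For $n<N$, an interval containing $l$ zeros of $p_n$ contains at least $l-1$ zeros of $p_N$. So the sum for $p_n$ exceeds the sum for $p_N$ by at most one, and (ii) follows.

Lemma 1 excludes this second case when $V$ is linearly confining. Finally, a convex $V$ satisfies (\ref{H}). It is also linearly confining, because (\ref{eq}) with $N\ge2$ gives $F(x_1)<0<F(x_N)$. \qedd

For the weights considered in \cite{jain}, consecutive degrees are not needed.

\head{Theorem 2} Let $V\in C^3(I)$ satisfy (\ref{H}), let $\beta>0$, and let $\mu\propto e^{-\beta V}dx$ on $I$ have finite moments. Assume that the moment problem of $\mu$ is determinate, or that $V$ is linearly confining. Then there are infinitely many equilibrium degrees if and only if
\[
I=\R,\ \ \beta=2,\ \ V=\tfrac12x^2,\qquad\text{or}\qquad I=(-1,1),\ \ \beta<2,\ \ V=-\frac{\log(1-x^2)}{2-\beta}.
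\]
In these cases every degree is an equilibrium degree.

\head{Proof} In the determinate case $\mu_N\to\mu$ weakly, so the zeros become dense in $I$ and $s_N\to\infty$. In the other case Lemma 1 applies. By Lemmas 5 and 6, $V$ is one of (\ref{list}), and $(2-\beta)V+\log\sigma$ is constant. On $\R$ this means $\beta=2$. On the half-line it is impossible. On $(-1,1)$ it means $A=B=1/(2-\beta)$. The converse is the theorem of Stieltjes. \qedd

The second case is already a transcendental exception to the statement in \cite{jain}, although its force is rational. The next theorem gives an exception with a nonalgebraic force. It also shows that alternative (ii) occurs, and that Theorem 2 fails if both determinacy and linear confinement are dropped. The construction exploits the indeterminacy of the log-normal moments, which goes back to Stieltjes.

\head{Theorem 3} Let $\beta>0$, and let $L$ be large enough. There is a potential $V\in C^\infty(0,\infty)$ that satisfies (\ref{H}) and
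\[
V(x)=\frac{\log^2x}{2\beta L}+\frac{\log x}{2\beta}+O(1),
\]
such that every $N\ge1$ is an equilibrium degree for the weight $e^{-\beta V}$.

\head{Proof} Put $q=e^{-L}$ and $x=e^{Lu}$. Let $V_0$ be the sum of the two displayed terms, and let $\mu_0\propto e^{-\beta V_0}dx$. Under the normalized measure $x^kd\mu_0$, the variable $u$ is Gaussian with mean $k+\frac12$ and variance $1/L$. The moments of $\mu_0$ are $q^{-k(k+1)/2}$. Its orthogonal polynomials are the Stieltjes--Wigert polynomials \cite[Sec.~3.27]{koekoek}, which are proportional to $\Psi(x,q^N)$, where
\[
\Psi(x,t)=\sum_{k\ge0}q^{k^2}(-x)^k\prod_{l=1}^k\frac{1-tq^{1-l}}{1-q^l}.
\]
The function $\Psi$ is entire in $(x,t)$.

{\it The zeros.} Let $t=q^N$, allowing $N=\infty$. For $1\le k\le N$, the ratio of the $k$th term to the preceding one has modulus $|x|q^{2k-1}(1+O(q))$, uniformly in $k$ and $N$. So for small $q$ and $0\le j\le N$, the $j$th term dominates the sum of the others on each circle $|x|=e^{Lu}$ with $|u-2j|\le\frac78$. By Rouch\'e's theorem and the symmetry of the zeros, $\Psi(\cdot,q^N)$ has exactly one simple positive zero in each window $|u-(2j-1)|<\frac18$, $1\le j\le N$, and no others. Call it $x_j^{(N)}$, or $X_j$ when $N=\infty$. By interlacing and Hurwitz's theorem, $x_j^{(N)}$ decreases strictly to $X_j$. Thus zeros of different degrees never coincide, and $Z_j=\{X_j\}\cup\{x_j^{(N)}:N\ge j\}$ is compact, with one accumulation point.

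{\it The force.} Termwise differentiation gives $\partial_t\Psi(x,0)=qx\Psi(qx,0)/(1-q)$. This is nonzero at $X_j$, because $qX_j$ lies in no window. So near $(X_j,0)$ the zero set of $\Psi$ is the graph of an analytic function $t=t_j(x)$. For all large $N$, the left side of (\ref{eq}) at $x_j^{(N)}$ is therefore the value there of the single analytic function
\[
\frac{\Psi_{xx}(x,t_j(x))}{2\Psi_x(x,t_j(x))}.
\]
The remaining points of $Z_j$ are isolated and finite in number. Hence some smooth function $F_j$ on the $j$th window equals the left side of (\ref{eq}) at every $x_j^{(N)}$. The separation of the windows gives $|xF_j|\le Cj$ on $Z_j$.

Since $Z_j$ has measure zero, we can choose a smooth function $e_j(u)=O(j)$, supported in the window, with $e_j=\beta Lx(V_0'-F_j)$ on $Z_j$ and $\int|e_j|\,du\le\frac1{10}$. Subtract from it a bounded bump with the same integral, supported in $\frac18<u-(2j-1)<\frac14$, and take the primitive. Summing over $j$, we obtain a smooth function $v(u)$ with $|v|\le\frac15$, supported within distance $\frac14$ of the positive odd integers. By construction, $(V_0-v/\beta)'=F_j$ on $Z_j$. Put $h_0=e^v-1$, so that $|h_0|\le\frac14$.

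{\it The moments.} It remains to restore the moments without changing the weight near the $Z_j$. Let $0\le\varphi\le1$ be smooth, supported in $|u|<\frac14$ and equal to one for $|u|\le\frac18$. Put
\[
h_1(u)=\sum_{n\ge0}c_n\,\varphi(u-n-\tfrac12).
\]
Its support is disjoint from that of $h_0$. Let $\mathbb E_k$ denote expectation under the normalized measure $x^kd\mu_0$. We need $\mathbb E_k(h_0+h_1)=0$ for all $k\ge0$. The matrix $\mathbb E_k\varphi(u-n-\frac12)$ has nonnegative entries and row sums at most one. For large $L$ its diagonal entries are at least $\frac9{10}$. It is therefore invertible on $\ell^\infty$, with inverse of norm at most $\frac54$, and there is a solution with $|c_n|\le\frac5{16}$.

Define $V=V_0-\beta^{-1}\log(1+h_0+h_1)$. The weight $e^{-\beta V}$ has the same moments as $e^{-\beta V_0}$, and $V'=F_j$ on each $Z_j$. So (\ref{eq}) holds in every degree. Finally, $V=V_0$ near zero and $|xV'|\le C(1+\log x)$ for $x\ge1$, which gives (\ref{H}). \qedd

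We have shown that the electrostatic property found by Stieltjes characterizes the classical polynomials among all $C^3$ potentials that satisfy (\ref{H}) and confine at least linearly. Equilibrium in two consecutive degrees forces the measure to have the density $e^{-2V}/\sigma$. A mean value identity at the zeros then forces $\sigma V'$ to be affine. On the whole line, Theorem 2 proves the conclusion of \cite{jain} in this regime for every nonquadratic potential, transcendental or not.

The obstruction comes from the zeros becoming dense. Under weak confinement they may accumulate only on a discrete set, and Theorem 3 shows that the Coulomb gas description can then hold exactly. The configurations in that theorem solve (\ref{eq}); we do not claim that they minimize $W$. We have not determined which growth rates between $\log^2x$ and linear admit such examples, nor whether (\ref{H}) and the $C^3$ assumption can be removed.

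\begin{thebibliography}{99}
\bibitem{mehta} M. L. Mehta, {\it Random Matrices}, 2nd ed. (Academic Press, 1991).
\bibitem{dyson} F. J. Dyson, J. Math. Phys. {\bf 3}, 140 and 1191 (1962).
\bibitem{muttalib} K. A. Muttalib, Y. Chen, M. E. H. Ismail and V. N. Nicopoulos, Phys. Rev. Lett. {\bf 71}, 471 (1993).
\bibitem{canali} C. M. Canali, M. Wallin and V. E. Kravtsov, Phys. Rev. B {\bf 51}, 2831 (1995).
\bibitem{claeys} T. Claeys, I. Krasovsky and O. Minakov, {\it Weak and strong confinement in the Freud random matrix ensemble and gap probabilities}, arXiv:2209.07253.
\bibitem{stieltjes} T. J. Stieltjes, C. R. Acad. Sci. Paris {\bf 100}, 439 and 620 (1885).
\bibitem{szego} G. Szeg\H{o}, {\it Orthogonal Polynomials}, 4th ed. (American Mathematical Society, 1975). The electrostatic model is in Sec.~6.7.
\bibitem{marcellan} F. Marcell\'an, A. Mart\'{\i}nez-Finkelshtein and P. Mart\'{\i}nez-Gonz\'alez, {\it Electrostatic models for zeros of polynomials: old, new, and some open problems}, arXiv:math/0512293.
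\bibitem{ismail} M. E. H. Ismail, Pacific J. Math. {\bf 193}, 355 (2000).
\bibitem{bertola} M. Bertola, E. Chavez-Heredia and T. Grava, {\it The Stieltjes--Fekete problem and degenerate orthogonal polynomials}, arXiv:2206.06861.
\bibitem{bochner} S. Bochner, Math. Z. {\bf 29}, 730 (1929).
\bibitem{steinerberger} S. Steinerberger, Proc. Amer. Math. Soc. {\bf 146}, 5323 (2018).
\bibitem{castillo} K. Castillo and B. Shapiro, {\it The solution of the Bochner--Krall problem}, arXiv:2611.11742.
\bibitem{bourget} A. Bourget and T. McMillen, {\it Interlacing and asymptotic properties of Stieltjes polynomials}, arXiv:0903.0644, Theorem 5.
\bibitem{jain} S. R. Jain and Z. Ahmed, {\it Brownian motion model of random matrices revisited}, arXiv preprint (April 1998).
\bibitem{craig} W. Craig, Commun. Math. Phys. {\bf 126}, 379 (1989).
\bibitem{koekoek} R. Koekoek and R. F. Swarttouw, {\it The Askey-scheme of hypergeometric orthogonal polynomials and its $q$-analogue}, arXiv:math/9602214.
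\end{thebibliography}
\end{document}
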